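\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\goff}{\gamma_{\mathrm{off}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\SetArgSty{textnormal}

\begin{document}
\title{Optimal Multi-Pass Streaming Algorithms for Non-Monotone\\ Submodular Maximization with a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximization of a non-negative, not necessarily monotone, submodular function over a matroid of rank $k$ whose $n$ elements arrive in adversarial order. We give a polynomial-time $(9/4+\e)$-approximation that makes $\poly(1/\e)$ passes and stores $k\cdot\poly(1/\e)$ elements. This equals the best known offline guarantee, whereas the previous multi-pass algorithm lost an additive $2$ against it.

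We then show that a constant number of passes is optimal in a strong sense. Call an algorithm sparse if it makes polynomially many value queries, each to a set of size $\poly(k)\,n^{1-\Omega(1)}$. For every $\e>0$ we obtain a polynomial-time algorithm, with $O_\e(1)$ passes and $O_\e(k)$ stored elements, whose factor is within $\e$ of the best factor of any sparse algorithm, streaming or offline. In particular, no polynomial-time streaming algorithm with $\poly(k)\,n^{1-\Omega(1)}$ memory improves on it by more than $\e$, however many passes it makes.
\end{abstract}

\section{Introduction}

A function $f:2^X\to\RR_{\ge0}$ is \emph{submodular} if the marginal value $f(e\mid S)=f(S+e)-f(S)$ of an element $e\notin S$ does not increase as $S$ grows. It is \emph{monotone} if no marginal value is negative. Maximizing such a function over the independent sets of a matroid is a basic problem in combinatorial optimization. Many of its natural objectives, such as cuts and measures of diversity, are not monotone. We write $n=|X|$, let $k$ be the rank of the matroid, and fix an optimal independent set $O$. An algorithm is a \emph{$\gamma$-approximation} if its output $S$ is independent and $\gamma\,\EE f(S)\ge f(O)$.

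For large data sets one uses the \emph{multi-pass streaming} model. In each pass the elements of $X$ arrive in an arbitrary order. The algorithm stores a small number of them, and may query the value or independence of a set only if it holds all of its elements.

Huang, Thiery and Ward~\cite{HTW} asked whether a constant number of passes is enough to come close to the offline guarantees. For monotone functions over a matroid the answer is now known to be yes~\cite{FLNSZ,HMM}. For general functions they obtained the factor $2+\goff+\e$, where $\goff$ is the factor of an offline algorithm. To our knowledge this has not been improved. Their method runs the offline algorithm on a buffer of elements, and pays separately for the part of $O$ that is missing from the buffer. We show that this payment can be avoided.

\subsection{Our Results}

Our first result matches the best offline factor currently known.

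\begin{theorem}\label{thm:explicit}
For every fixed $\e>0$ there is a randomized polynomial-time $(9/4+\e)$-approximation for maximizing a non-negative submodular function over a matroid that makes $\poly(1/\e)$ passes and stores $k\cdot\poly(1/\e)$ elements.
\end{theorem}

The optimal offline factor is unknown, so one would like a statement that survives future progress. Call a randomized algorithm \emph{sparse} if, for some constant $C$, it makes at most $Cn^C$ value queries, each to a set of size at most $Ck^Cn^{1-1/C}$. It may know the matroid, access the elements in any order, and use unlimited time. Every polynomial-time streaming algorithm that stores $\poly(k)\,n^{1-\Omega(1)}$ elements is sparse, whatever its number of passes. So is every polynomial-time offline algorithm that queries only sets of size $\poly(k,\log n)$, as happens when the multilinear extension is sampled on a constant multiple of the matroid polytope. Let $\gamma^*$ be the infimum of the factors attained by sparse algorithms.

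\begin{theorem}\label{thm:optimal}
For every fixed $\e>0$ there is a randomized polynomial-time $(\gamma^*+\e)$-approximation for the same problem that makes $O_\e(1)$ passes and stores $O_\e(k)$ elements.
\end{theorem}

Thus a constant number of passes with linear memory is as powerful as any number of passes with $\poly(k)\,n^{1-\Omega(1)}$ memory. Theorem~\ref{thm:explicit} and the oracle hardness of~\cite{FK} give $17/8\le\gamma^*\le9/4$.

Theorem~\ref{thm:optimal} has three limitations. It does not determine $\gamma^*$. Its constants are of tower type in $1/\e$. It also leaves open whether an offline algorithm can gain from queries to very large sets. In both theorems, the algorithm uses a finite table of rational numbers that depends only on $\e$.

Both theorems come from one algorithm. A \emph{certificate} is an inequality that bounds $f(O)$ by the value of a feasible fractional solution plus a first-order error term. Online gradient ascent drives the average error to zero. Run directly, it has two problems in a stream. The gradient is spread over all $n$ elements, and even on stored elements it can be very large compared with their value. We therefore take gradient steps only on the \emph{heavy} elements, which carry a noticeable fraction of the current solution. The \emph{light} elements are chosen by a streaming local search, coupled to the heavy ones by a quadratic penalty. Heavy elements with large negative derivatives are temporarily deleted. The resulting regret bound depends on neither $n$ nor $k$. Finally, we show by duality that either a certificate exists or there is an instance that defeats all sparse algorithms.

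\subsection{Related Work}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Model & Passes & Factor & Source\\
\midrule
Offline & -- & $9/4+\e$; hardness $17/8$ & \cite{AL}; \cite{FK}\\
Random order & $1$ & $1+\goff+\e$ & \cite{BFLS}\\
Adversarial order & $1$ & $5.206$ & \cite{FLNSZ}\\
Adversarial order & $O(1/\e)$ & $2+\goff+\e$ & \cite{HTW}\\
\midrule
Adversarial order & $\poly(1/\e)$ & $9/4+\e$ & Theorem~\ref{thm:explicit}\\
Adversarial order & $O_\e(1)$ & $\gamma^*+\e$ & Theorem~\ref{thm:optimal}\\
\bottomrule
\end{tabular}
\caption{Polynomial-time results for a non-negative submodular function and a matroid. The factor of~\cite{HTW} was $4.589+\e$ when published, and is $4.25+\e$ with the current $\goff$.}
\end{table}

Offline, monotone functions admit the optimal factor $e/(e-1)$~\cite{CCPV}. For general functions, Buchbinder and Feldman~\cite{BF} obtained $2.494$. Aggarwal recently reached $9/4+\e$; see~\cite{AL} and the account in~\cite{CLSZ}. Feldman and Kuhnle~\cite{FK} ruled out every factor below $17/8$.

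Streaming algorithms for matroids began with the swapping rules of~\cite{CK,CGQ}, which were combined with subsampling in~\cite{FKK}. Feldman et al.~\cite{FLNSZ} obtained $e/(e-1)+\e$ for monotone functions in $O(\e^{-3})$ passes. Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} reduced this to $\Theta(1/\e)$ passes. Buchbinder et al.~\cite{BFLS} translate offline algorithms to random-order streams, again at an additive loss.

We borrow several ideas. Each of our passes is a swapping pass in the style of~\cite{CK,CGQ,HTW}, applied to a non-oblivious potential as in~\cite{FW}. Turning a first-order inequality into an algorithm by online gradient ascent~\cite{Zin} is the approach of~\cite{PA,AL}; see also~\cite{EVI}. The factor $9/4$, and the idea of proving it by ordering the coordinates, are due to Aggarwal. Section~\ref{sec:explicit} proves the form of that inequality we need, by a double-greedy argument~\cite{BFNS}. The flattening step of Section~\ref{sec:hard} adapts the symmetry gap technique~\cite{MSV,Von}. Proving an algorithm optimal without knowing its factor is in the spirit of Raghavendra~\cite{Rag}.

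\section{The main multi-pass streaming algorithm}

Throughout, $\e\le1/10$ and $1/\e$ is an integer. We discard loops and assume $k\ge1$ and $f(O)>0$. Let $P$ be the convex hull of the independent sets. Let $F$ be the multilinear extension of $f$, so $F(x)$ is the expected value of a set that contains each $e$ independently with probability $x_e$.

A function is \emph{DR} if each of its partial derivatives is non-increasing in every variable. For smooth functions this means that all second partial derivatives are non-positive. DR functions are concave along non-negative directions, and they remain DR after an affine substitution with non-negative coefficients. The function $F$ is DR. We use two further facts.
\begin{itemize}
\item[(F1)] If $\kappa\in[0,1]$ and $(1-\kappa)x_e\le x'_e\le x_e+\kappa(1-x_e)$ for all $e$, then $F(x')\ge(1-2\kappa)F(x)$. Indeed, by concavity and $F\ge0$, each of the moves $x\to x\wedge x'\to x'$ retains a $1-\kappa$ fraction of the value.
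\item[(F2)] Any $x\in P$ can be rounded in polynomial time, using only its support, to an independent set of expected value at least $F(x)$~\cite{Von}.
\end{itemize}
Values and derivatives of $F$ are estimated by sampling. We state the accuracy needed wherever an estimate is used. Appendix~\ref{app} shows that all estimates are accurate with probability $1-\e$, and the analysis assumes this event.

\subsection{One pass, and a preprocessing step}

The proofs of the next two lemmas are deferred to Appendix~\ref{app}.

\begin{lemma}\label{lem:swap}
Let $\beta,\zeta>0$, and let $g$ be submodular with $g(\emptyset)=0$ and $g\le G$ on independent sets. A one-pass procedure $\textsc{Swap}(g,\beta,\zeta)$ accepts a set $U$ of at most $kG/\zeta$ elements and returns an independent $S\subseteq U$ with $g(S)\ge0$. Writing $U_e$ for the set accepted before $e$ arrives:
\begin{enumerate}
\item $\sum_{e\in Y}\max\{g(e\mid U-e),0\}\le(1+\beta)g(S)+2\zeta$ for every independent set $Y$.
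\item $g(e\mid U_e)>0$ for all $e\in U$, and $\sum_{e\in U\setminus S}g(e\mid U_e)\le2g(S)/\beta$.
\item $g(U)\le(1+2/\beta)g(S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:pre}
Two passes storing $O(k/\e)$ elements do the following with probability $1-\e$. They rescale $f$ so that $1/12\le f(O)\le1$. They also produce an independent set $S_0$ and a non-negative submodular function $\bar f$, with multilinear extension $\bar F$, such that:
\begin{enumerate}
\item $\bar f(O)\ge f(O)-2\e$, and $F((1-\e)x+\e\one_{S_0})\ge\bar F(x)-2\e$ for all $x\in P$.
\item The weights $w(e)=\max\{\partial_e\bar F(0),0\}+1/k$ satisfy $w(Y)\le K:=2/\e^2$ for every independent set $Y$.
\end{enumerate}
\end{lemma}

From now on $f$ and $F$ denote $\bar f$ and $\bar F$, and $O$ is unchanged. By (F2) and Lemma~\ref{lem:pre}, a random $x\in P$ with $\EE F(x)\ge\alpha f(O)-O(\e)$ yields a $(1/\alpha+O(\e))$-approximation for the original instance, for any $\alpha\in[4/9,1]$. We also have
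\[
F\le2\text{ on }P,\qquad \partial_eF(x)\le w(e),\qquad F(x)\le2+\sum_ew(e)x_e .
\]
We write $\ip{x}{y}_w=\sum_ew(e)x_ey_e$, and $\|\cdot\|$ for the associated norm.

\subsection{Profiles and certificates}

Fix $h\in(0,1]$ with $1/h$ an integer, and fix $T\ge1$. Put
\[
\delta=\e h,\qquad d=(1-\e)/\delta,\qquad \rho_c=c\delta\ \ (1\le c\le d),\qquad L=2K/\delta^3 .
\]
The algorithm will sort its heavy elements into $d$ classes. Informally, $u_c$ and $v_c$ below are the fractions taken of the optimal and non-optimal elements of class $c$, and $t$ is the amount taken of the algorithm's light elements. The function $A$ is the resulting value, and $B$ is the value once the light elements of $O$ are added.

A \emph{profile} is a pair of smooth non-negative DR functions $A,B$ of $(u,v,t)\in[0,1]^d\times[0,1]^d\times[0,T]$ with two properties. First, $\Delta=B-A$ is non-increasing in every variable. Second, $A$, $B$, and their first and second partial derivatives are at most $L(1+t)$ in absolute value. Profiles form a convex set. At a diagonal point $(s,s,t)$ define
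\[
I_c(s,t)=(1-\rho_c)\,\partial_{u_c}A-\rho_c\,\partial_{v_c}A\quad(1\le c\le d),\qquad I_0(s,t)=\Delta-\partial_tA .
\]
The profile is \emph{$\xi$-balanced} if $|I_c|\le\xi$ for $c\ge1$ and $I_0\le\xi$, at all $(s,t)$. Call $(s,t)$ \emph{feasible} if $s\le\rho$ and $t\le1$. Let $\val(A)$ be the maximum of $A(s,s,t)$ over feasible $(s,t)$. For $\alpha,\xi\in(0,1]$, the triple $(h,T,\xi)$ is \emph{$\alpha$-good} if every $\xi$-balanced profile satisfies
\begin{equation}\label{eq:good}
\alpha B(\one,0,0)\le(1+2\e)\val(A)+10\e .
\end{equation}

Profiles are uniformly Lipschitz, as are their functions $I_c$. So we can fix a finite set $\cN$ of points $i=(s^i,t^i)$, containing $\top=(\one,T)$, with two properties for every profile. If the balance conditions hold on $\cN$ with $\xi/2$ in place of $\xi$, the profile is $\xi$-balanced. Moreover, some feasible point of $\cN$ attains $\val(A)$ up to $\e$.

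\begin{lemma}\label{lem:cert}
If $(h,T,\xi)$ is $\alpha$-good, there are rational numbers $\lambda_{i,c}$, for $i\in\cN$ and $0\le c\le d$, such that every profile satisfies
\begin{equation}\label{eq:cert}
\alpha B(\one,0,0)\le(1+2\e)\val(A)+11\e+\sum_{i,c}\lambda_{i,c}I_c(i).
\end{equation}
Moreover $\lambda_{i,0}\ge0$ for all $i$, $\lambda_{\top,0}\ge\e/(4L(1+T))$, and $\|\lambda\|_1\le2L/\xi+1$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the left side of~\eqref{eq:good} minus its right side. It is a concave function of the profile and is at most $L$. Let $\Lambda$ be the compact convex set of vectors $\lambda$ with all $\lambda_{i,0}\ge0$ and $\|\lambda\|_1\le2L/\xi$.

For every profile, $\Psi\le\max_{\lambda\in\Lambda}\sum\lambda_{i,c}I_c(i)$. Indeed, if the profile is $\xi$-balanced then $\Psi\le0$. Otherwise some condition on $\cN$ is violated by at least $\xi/2$, and the maximum is at least $L$. The sum is linear in the profile and in $\lambda$, so the minimax theorem~\cite{Fan} gives one $\lambda\in\Lambda$ that works for all profiles. Now add $\e/(4L(1+T))$ to $\lambda_{\top,0}$ and round to nearby rationals. Since $|I_c|\le2L(1+T)$, this changes the sum by at most $\e$.
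\end{proof}

We call $\lambda$ a \emph{certificate}. A \emph{scale} consists of an $\alpha$-good triple $(h,T,\xi)$, a certificate for it, and a number
\[
0<h'\le\min\{h,\ \e/(4(T+1))\}.
\]
An \emph{$\alpha$-schedule} is either a single scale with $h'=h$, or a list of $K/\e$ scales in which the $h'$ of each scale is the $h$ of the next. Its \emph{size} $M$ is the least integer that is at least $1/h'$ and $4L(1+T)/(\e\xi)$ for all its scales. Thus $1/\e$, $K$, $L$, $T+1$, $\|\lambda\|_1$ and $1/\lambda_{\top,0}$ are all at most $M$.

\subsection{The algorithm}

Given a schedule of size $M$, set $\eta=M^{-17}$ and $\sigma=M^{-c_0}$, where $c_0$ is a sufficiently large absolute constant. Algorithm~\ref{alg} maintains a point $p\in P$ and a \emph{center} $a\in[0,1]^X$, both supported on stored elements.

Each round uses one scale. An element $e$ is \emph{heavy} if $a_e>h$, \emph{light} if $a_e\le h'$, and \emph{intermediate} otherwise. Let $H$ be the set of heavy elements. The class of $e\in H$ is $c(e)=\lceil(1-\e)a_e/\delta\rceil$. The round also maintains a set $D\subseteq H$ of deleted elements. For given $p$ and $D$, and for $\tau\in[\delta,2\delta]$, define
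\[
x(s,t,\tau)_e=\begin{cases}(1-3\delta)s_{c(e)}+\tau&\text{if }e\in H\setminus D,\\(1-\e)(t+\tau)p_e&\text{if $e$ is light},\\0&\text{otherwise.}\end{cases}
\]
For $i\in\cN$ write $x^i=x(s^i,t^i,\tau)$, and let $\EE_\tau$ average over uniform $\tau\in[\delta,2\delta]$. The round performs local search on the potential
\[
\Theta(p,D)=\Phi(p,D)-\frac{\|p-a\|^2}{2\eta}-2M^3w(D),\qquad\text{where}\quad
\Phi(p,D)=\sum_{i\in\cN}\lambda_{i,0}\,\EE_\tau\frac{F(x^i)}{t^i+\tau}.
\]
The function $\Phi$ is multilinear and DR in $p$, and depends only on the light coordinates. For light $e$,
\begin{equation}\label{eq:gradphi}
\partial_e\Phi=(1-\e)\sum_i\lambda_{i,0}\,\EE_\tau\partial_eF(x^i)\le Mw(e).
\end{equation}
A step of the search shrinks $p$ to $p^-=(1-\sigma)p$ and makes one pass with the submodular function
\begin{equation}\label{eq:g}
g(S)=\frac{\Phi(p^-+\sigma\one_S,D)-\Phi(p^-,D)}{\sigma}+\frac{\ip{a-p^-}{\one_S}_w}{\eta}.
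\end{equation}
When the search ends, the center is reset by a step from $p$ in the direction $V$. This vector is zero outside $H\setminus D$, and on $H\setminus D$ it is
\begin{equation}\label{eq:V}
V_e=\frac{(1-3\delta)(1-\e)}{w(e)}\sum_i\lambda_{i,c(e)}\,\EE_\tau\partial_eF(x^i).
\end{equation}

\begin{algorithm}[t]
\SetKwProg{myproc}{procedure}{}{}
\myproc{\textsc{MultipassProximalSearch}}{
$a\gets0$, $p\gets0$\;
\For{$M^{19}$ rounds}{
choose a scale uniformly at random and classify the elements by $a$\;
$(p,D)\gets\textsc{LocalSearch}(a,p)$\;
for each feasible $i\in\cN$, form the candidate $p\wedge\big(x(s^i,t^i,3\delta/2)/(1+2\e)\big)$\;
$\tilde V\gets$ an estimate of $V$ within $\eta$ on $H\setminus D$, truncated to $[-M^7,M^7]$\;
$a\gets p+\eta\tilde V$, truncated to $[0,1]$\;
}
\Return the candidate of largest value, estimating values within $\e$\;
}
\BlankLine
\myproc{$\textsc{LocalSearch}(a,p)$}{
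$D\gets\emptyset$\;
\While{true}{
\ForEach{$e\in H\setminus D$}{
\lIf{$\EE_\tau\partial_eF(x^\top)/w(e)$, estimated within $1$, is below $1-M^6$}{$D\gets D+e$}
}
$p^-\gets(1-\sigma)p$; $S\gets\textsc{Swap}(g,\sqrt\sigma,\sqrt\sigma)$\;
\If{$\Theta(p^-+\sigma\one_S,D)-\Theta(p,D)$, estimated within $\sigma^{3/2}$, is below $2\sigma^{3/2}$}{\Return $(p^-,D)$\;}
$p\gets p^-+\sigma\one_S$\;
}
}
\caption{The multi-pass algorithm. Only \textsc{Swap} reads the stream.}\label{alg}
\end{algorithm}

\section{Analysis of the multi-pass algorithm}

We first check that the search is well defined and ends quickly.

\begin{lemma}\label{lem:inv}
In every round $p\in P$, $w(H)\le M$, and $p_e+\sigma\le2h'$ for all light $e$. The call to \textsc{LocalSearch} makes $M^{O(1)}$ passes, each accepting $kM^{O(1)}$ elements. It returns a pair $(p,D)$ with
\[
w(D)\le\e,\qquad\sum_{e\in H}w(e)|a_e-p_e|\le\e,\qquad
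|\EE_\tau\partial_eF(x^i)|\le M^6w(e)\quad(e\in H\setminus D,\ i\in\cN).
\]
\end{lemma}
\begin{proof}
We use induction on the rounds. Clearly $p$ stays in $P$. At the start of a round, $a$ and $p$ differ only on the previous heavy set, by at most $\eta M^7$ in each coordinate. Hence $\|a-p\|^2\le\eta^2M^{15}$, which gives $\Theta\ge-1$. Also $\sum_ew(e)a_e\le K+1$, which gives $w(H)\le(K+1)/h\le K/(5\delta)\le M$.

If \textsc{Swap} accepts $e$, then $g(e\mid U_e)>0$, so $p^-_e<a_e+\eta M$ by~\eqref{eq:gradphi} and~\eqref{eq:g}. Thus $p_e\le a_e+\eta M^7+\sigma$ throughout, and $p_e+\sigma\le2h'$ for light $e$. It follows that all light coordinates of the points $x^i$ are at most $\e/2$, even after $\sigma$ is added to $p_e$.

Suppose a point $x\in[0,1]^X$ has $x_e\le(t+1)p_e+\one_O(e)$ outside $H$. Then
\begin{equation}\label{eq:size}
F(x)\le2+w(H)+(t+2)K\le(K/\delta)(1+t).
\end{equation}
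In particular $0\le\Phi\le\|\lambda\|_1K/\delta^2\le M^2$. So $g\le M^{O(1)}$ on independent sets, and Lemma~\ref{lem:swap} bounds the number of accepted elements.

Deleting $e$ changes $\Phi$ by
\[
\sum_i\lambda_{i,0}\,\EE_\tau\frac{x^i_e\,(w(e)-\partial_eF(x^i))}{t^i+\tau}-w(e)\sum_i\lambda_{i,0}\,\EE_\tau\frac{x^i_e}{t^i+\tau}.
\]
All terms of the first sum are non-negative. Since $x^\top_e\ge1/2$, the deletion rule makes the term $i=\top$ at least $(M^6-1)w(e)/(2M^2)$. The subtracted quantity is at most $M^2w(e)$. So $\Phi$ gains at least $2M^3w(e)$, and $\Theta$ does not decrease. Each completed step raises $\Theta$ by at least $\sigma^{3/2}$. As $-1\le\Theta\le M^2$, the number of passes is $M^{O(1)}$, and at all times
\[
\|p-a\|^2/(2\eta)+2M^3w(D)\le M^2+1 .
\]
This gives $w(D)\le\e$. It also gives $\|p^--a\|^2\le M^{-14}$, and the second bound follows by Cauchy--Schwarz.

Finally, an element that survives the last deletion test has $\EE_\tau\partial_eF(x^\top)\ge-M^6w(e)$. Later deletions and the shrinking of $p$ only lower $x^\top$, and $x^i\le x^\top$. The last bound follows because $F$ is DR and $\partial_eF\le w(e)$.
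\end{proof}

Fix a round with center $a$ and returned pair $(p,D)$. We attach a profile to it, for the analysis only. Let $Q$ be the set of light elements of $O$, and let $O_{\rm mid}$ be the set of its intermediate elements. For $e\in H$ put
\[
\theta_e=\rho_{c(e)}+(1-\e)(\one_O(e)-a_e).
\]
Then $0\le\theta_e-(1-\e)\one_O(e)\le\delta$, so $\theta_e\in[0,1]$. For $z=(u,v)$ and $t\in[0,T+1]$, let $y(z,t)$ be the vector equal to $\theta_eu_{c(e)}+(1-\theta_e)v_{c(e)}$ on $H\setminus D$, to $(1-\e)tp_e$ on light elements, and to $0$ elsewhere. Write $y_\tau=y((1-3\delta)z+\tau\one,\,t+\tau)$, and define
\[
A(z,t)=\EE_\tau F(y_\tau),\qquad B(z,t)=\EE_\tau F(y_\tau+(1-\e)\one_Q).
\]
On the diagonal $u=v=s$ we have $y_\tau=x(s,t,\tau)$.

\begin{lemma}\label{lem:profile}
The pair $(A,B)$ is a profile, and:
\begin{enumerate}
\item $B(\one,0,0)\ge f(O)-w(O_{\rm mid})-17\e$.
\item Some candidate of the round has value at least $\val(A)-7\e$.
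\item $\sum_i\sum_{c\ge1}\lambda_{i,c}I_c(i)=\ip{V}{\one_O-a}_w$, and $|V_e|\le M^7$ for all $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $y$ is linear with non-negative coefficients. So $A$ and $B$ are non-negative DR polynomials, and $\Delta$ is non-increasing.

For the bounds, let $G(z,t)$ be either $F(y(z,t))$ or $F(y(z,t)+(1-\e)\one_Q)$. The shifted point $((1-3\delta)z+\tau\one,t+\tau)$ is at distance at least $\delta$ from the boundary of the domain of $G$. By~\eqref{eq:size}, $G$ is at most $m_0=(K/\delta)(1+t)$ there. As $G$ is non-negative and concave in each variable, its first partial derivatives there are at most $m_0/\delta$ in absolute value. For each variable $j$, the sum $\sum_l\EE_\tau\partial_l\partial_jG$ is the average of the $\tau$-derivative of $\partial_jG$, so it is at least $-2m_0/\delta^2$. Its terms are non-positive, so each is at least $-2m_0/\delta^2=-L(1+t)$. Hence $(A,B)$ is a profile.

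For (1), let $O'=O\setminus(D\cup O_{\rm mid})$. Every point averaged in $B(\one,0,0)$ is at least $1-4\e$ on $O'$ and at most $4\e$ elsewhere. By (F1), $B(\one,0,0)\ge f(O')-16\e$. By submodularity, $f(O')\ge f(O)-w(D)-w(O_{\rm mid})$.

For (2), take a feasible $i\in\cN$ that attains $\val(A)$ up to $\e$, and let $x=x(s^i,t^i,3\delta/2)$. Concavity in $\tau$ gives $F(x)\ge A(s^i,s^i,t^i)$. For heavy $e$ we have $x_e\le(1-\e)a_e+3\delta\le(1+2\e)a_e$, because $\delta=\e h<\e a_e$. For other $e$ we have $x_e\le(1+2\e)p_e$. By Lemma~\ref{lem:inv}, replacing $x$ with $x\wedge(1+2\e)p$ therefore loses at most $2\e$. Dividing by $1+2\e$ gives the candidate and, by concavity, loses at most $4\e$ more.

For (3), the chain rule gives
\[
I_c(i)=(1-3\delta)\sum_{e\in H\setminus D:\,c(e)=c}(\theta_e-\rho_c)\,\EE_\tau\partial_eF(x^i).
\]
Substitute $\theta_e-\rho_c=(1-\e)(\one_O(e)-a_e)$ and compare with~\eqref{eq:V}. The bound on $V$ follows from Lemma~\ref{lem:inv}.
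\end{proof}

The next lemma controls the elements of $O$ that the algorithm may never store.

\begin{lemma}\label{lem:light}
The returned pair satisfies $\sum_i\lambda_{i,0}I_0(i)+\ip{a-p}{\one_O-p}_w/\eta\le\e$.
\end{lemma}
\begin{proof}
Here $O(\cdot)$ hides powers of $M$ that do not depend on $c_0$, and we omit the argument $D$. Consider the last pass, with output $S$ and accepted set $U$. Its point $p^-$ is the returned point $p$. Let $p^\circ=p/(1-\sigma)$ be the point before shrinking.

The stopping rule gives $\Theta(p+\sigma\one_S)-\Theta(p^\circ)\le3\sigma^{3/2}$. Concavity gives $\Theta(p^\circ)-\Theta(p)\le\sigma\ip{\nabla\Theta(p)}{p^\circ}$. Also $\Theta(p+\sigma\one_S)-\Theta(p)=\sigma g(S)-\sigma^2w(S)/(2\eta)$. By~\eqref{eq:gradphi},
\[
\ip{\nabla\Theta(p)}{p}=\sum_i\lambda_{i,0}\,\partial_tA(i)+\ip{a-p}{p}_w/\eta,
\]
and this is $O(1)$ in absolute value. Combining these facts, $g(S)=O(1)$ and $g(S)\le\ip{\nabla\Theta(p)}{p}+O(\sqrt\sigma)$.

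Let $p^+=p+\sigma\one_U$. By multilinearity, $g(e\mid U-e)=\partial_e\Phi(p^+)+w(e)(a_e-p_e)/\eta$. Lemma~\ref{lem:swap}(1) with $Y=O$ now yields
\begin{equation}\label{eq:vi}
\ip{\nabla\Phi(p^+)}{\one_Q}+\ip{a-p}{\one_O-p}_w/\eta\le\sum_i\lambda_{i,0}\,\partial_tA(i)+O(\sqrt\sigma).
\end{equation}

It remains to compare the first term with $\sum_i\lambda_{i,0}\Delta(i)$. Let $x^{i+}$ be the point $x^i$ computed from $p^+$ instead of $p$, and put $\kappa=2(T+1)\sigma/\e$. The light coordinates of $x^i$ and $x^{i+}$ are at most $\e/2$, and they differ by at most $(T+1)\sigma$. Concavity and (F1) give
\[
(1-\e)\ip{\nabla F(x^{i+})}{\one_Q}\ge F(x^{i+}+(1-\e)\one_Q)-F(x^{i+})\ge(1-2\kappa)F(x^i+(1-\e)\one_Q)-F(x^{i+}).
\]
Averaging over $\tau$ and summing with weights $\lambda_{i,0}$, we obtain
\[
\ip{\nabla\Phi(p^+)}{\one_Q}\ge\sum_i\lambda_{i,0}\Delta(i)-O(\sigma)-\sum_i\lambda_{i,0}\,\EE_\tau\big[F(x^{i+})-(1-2\kappa)F(x^i)\big].
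\]
Each bracket is non-negative by (F1), and $t^i+\tau\le T+1$. So the last sum is at most $(T+1)(\Phi(p^+)-(1-2\kappa)\Phi(p))$. This is $O(\sqrt\sigma)$, since by~\eqref{eq:g} and Lemma~\ref{lem:swap}(3),
\[
\Phi(p^+)-\Phi(p)=\sigma g(U)+\sigma\ip{p-a}{\one_U}_w/\eta\le\sigma(1+2/\sqrt\sigma)g(S)+\sigma K/\eta=O(\sqrt\sigma).
\]
Substituting in~\eqref{eq:vi} bounds the expression in the lemma by $O(\sqrt\sigma)$. This is at most $\e$ when $c_0$ is large enough.
\end{proof}

\begin{theorem}\label{thm:schedule}
Given an $\alpha$-schedule of size $M$, Algorithm~\ref{alg} makes $M^{O(1)}$ passes, stores $kM^{O(1)}$ elements, and returns $x\in P$ with $\EE F(x)\ge\alpha f(O)-O(\e)$.
\end{theorem}
\begin{proof}
The resource bounds follow from Lemma~\ref{lem:inv}, since each pass adds at most $k$ elements to the support of $p$. Every candidate is at most $p$, and so lies in $P$.

Consider a round with center $a$, returned point $p$ and next center $a^+$. Lemma~\ref{lem:light} and the identity $2\ip{a-p}{\one_O-p}_w=\|a-p\|^2+\|p-\one_O\|^2-\|a-\one_O\|^2$ give the first inequality below. The second holds because truncation does not increase the distance to $\one_O$. The third is the AM--GM inequality.
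\begin{align*}
2\eta\sum_i\lambda_{i,0}I_0(i)&\le\|a-\one_O\|^2-\|p-\one_O\|^2-\|a-p\|^2+2\eta\e,\\
2\eta\ip{\tilde V}{\one_O-p}_w&\le\|p-\one_O\|^2-\|a^+-\one_O\|^2+\eta^2\|\tilde V\|^2,\\
2\eta\ip{\tilde V}{p-a}_w&\le\|a-p\|^2+\eta^2\|\tilde V\|^2.
\end{align*}
We have $\eta\|\tilde V\|^2\le M^{-2}$ and $|\ip{V-\tilde V}{\one_O-a}_w|\le\eta M$. Adding the three inequalities and using Lemma~\ref{lem:profile}(3),
\[
\sum_{i,c}\lambda_{i,c}I_c(i)\le\frac{\|a-\one_O\|^2-\|a^+-\one_O\|^2}{2\eta}+2\e .
\]
The right side telescopes, and initially $\|a-\one_O\|^2=w(O)\le K$. So the average of the left side over the $M^{19}$ rounds is at most $3\e$.

Apply~\eqref{eq:cert} to the profile of each round, use Lemma~\ref{lem:profile}(1,2), and average. The best candidate has value at least $\alpha f(O)-O(\e)$ minus the average of $w(O_{\rm mid})$. With a single scale there are no intermediate elements. Otherwise the $K/\e$ intervals $(h',h]$ are disjoint, and the scale is drawn after $a$ is fixed. Hence $\EE\,w(O_{\rm mid})\le w(O)\e/K\le\e$ in every round.
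\end{proof}

\section{A schedule for the factor \texorpdfstring{$9/4$}{9/4}}\label{sec:explicit}

\begin{lemma}\label{lem:49}
For every $h$, the triple $(h,1/\e,\e\delta)$ is $4/9$-good.
\end{lemma}
\begin{proof}
Let $(A,B)$ be $\xi$-balanced with $\xi=\e\delta$, and write $G(u,v)=A(u,v,1)$. Put $b_c=\rho_c(1-\rho_c)$ if $\rho_c\le1/2$, and $b_c=1/4$ otherwise. Then $b_c$ is non-decreasing in $c$. Put $x_c=(\rho_c+b_c)/(2+b_c)$. Since $b_c\le\rho_c$, we have $x\le\rho$. Direct calculation gives
\begin{equation}\label{eq:slack}
x_c-\rho_c(1-x_c)=b_c(1-x_c)-(1-\rho_c)x_c=\frac{b_c-\rho_c(1-\rho_c)}{2+b_c}\ge0 .
\end{equation}

We move three points $z^-\le z^\circ\le z^+$ from $(0,0)$, $(\one,0)$ and $(\one,\one)$ to the common point $(x,x)$. In stage $c=1,\dots,d$, the coordinates $(u_c,v_c)$ of each point move at constant speed to $(x_c,x_c)$ during one unit of time. The order of the points is preserved, and $z^-$ and $z^+$ stay on the diagonal. During stage $c$ let
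\[
g^-=(\partial_{u_c}+\partial_{v_c})G(z^-),\qquad g^+=-(\partial_{u_c}+\partial_{v_c})G(z^+).
\]
As $G$ is DR, $g^-+g^+\ge0$. The values $G(z^-)$ and $G(z^+)$ grow at rates $x_cg^-$ and $(1-x_c)g^+$. The value $G(z^\circ)$ falls at rate
\begin{align*}
(1-x_c)\partial_{u_c}G(z^\circ)-x_c\partial_{v_c}G(z^\circ)
&\le(1-x_c)\partial_{u_c}G(z^-)-x_c\partial_{v_c}G(z^+)\\
&\le\rho_c(1-x_c)g^-+(1-\rho_c)x_cg^++\xi\\
&\le x_cg^-+b_c(1-x_c)g^++\xi .
\end{align*}
The second line uses balance, and the third uses~\eqref{eq:slack} and $g^-+g^+\ge0$. Let $G_c\ge0$ be the value of $G(z^+)$ after stage $c$, with $G_0=G(\one,\one)$. Summation by parts gives $\sum_cb_c(G_c-G_{c-1})\le b_dG_d\le G(x,x)/4$. Integrating over all stages,
\[
G(\one,0)-G(x,x)\le G(x,x)-G(0,0)+G(x,x)/4+d\xi .
\]
Next, monotonicity of $\Delta$, balance, and concavity in $t$ give
\[
\Delta(\one,0,1)\le\Delta(0,0,1)\le\partial_tA(0,0,1)+\xi\le G(0,0)+\xi .
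\]
Adding the two displays, $B(\one,0,1)\le\frac94G(x,x)+(d+1)\xi\le\frac94\val(A)+\e$. Finally, $B$ is non-negative and concave in $t$ on $[0,1/\e]$, so $B(\one,0,1)\ge(1-\e)B(\one,0,0)$. This implies~\eqref{eq:good} with $\alpha=4/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Take the single scale with $h=h'=\e^2/8$, $T=1/\e$ and $\xi=\e\delta$. By Lemmas~\ref{lem:49} and~\ref{lem:cert} it is a $4/9$-schedule, and its size is $\poly(1/\e)$. Apply Theorem~\ref{thm:schedule}, Lemma~\ref{lem:pre} and (F2), and rescale $\e$.
\end{proof}

\section{A schedule that matches every sparse algorithm}\label{sec:hard}

We now turn any balanced profile into a hard instance for sparse algorithms. Such an algorithm may query far more than $Tk$ elements at once, so the profile must be extended to all $t\ge0$. The inequality $I_0\le\xi$ must also be turned into exact indistinguishability.

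\begin{lemma}\label{lem:hard}
For every $h$ there are $T$ and $\xi$ such that $(h,T,\xi)$ is $(1/\gamma^*)$-good.
\end{lemma}
\begin{proof}
Put $T_0=2(L+1)(1+d/\delta)$ and $T=T_0e^{1/\e}$. We choose $\xi$ in Step~1, depending only on $\e$ and $h$. Let $(A,B)$ be a $\xi$-balanced profile.

For $z=(u,v)$, let $s_c=\rho_cu_c+(1-\rho_c)v_c$, $\pi z=(s,s)$ and $r=\|u-v\|_2$. The \emph{tube} is the set of $z$ with $r\le\xi$. We repair small violations of the DR property using
\[
Z(z,t)=1-\exp\Big(-t-\sum_cs_c\Big).
\]
This function lies in $[0,1]$, is increasing, and depends on $z$ only through $s$. All its second partial derivatives are at most $-\delta^2e^{-t-d}$.

\medskip\noindent\emph{Step 1: flattening near the diagonal.}
In this step $O(\cdot)$ hides constants that depend on $d,L,T$. Let $W(z,t)=A(z,t)-A(\pi z,t)$. On the diagonal, $W=\partial_tW=0$ and $\partial_{u_c}W=-\partial_{v_c}W=I_c$. The second derivatives of $W$ are $O(1)$, so $\nabla W=O(\xi+r)$ and $W=O(\xi r+r^2)$.

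Fix a smooth $\chi:\RR\to[0,1]$ that is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. Let $\varphi(z)=\chi(\ln r/\ln\xi)$, with $\varphi=1$ at $r=0$. Then $\varphi=1$ in the tube and $\varphi=0$ for $r\ge\sqrt\xi$. In between, its first and second derivatives are $O(1/(r|\ln\xi|))$ and $O(1/(r^2|\ln\xi|))$. Hence $\nabla(\varphi W)=O(\sqrt\xi)$, and
\[
\nabla^2(A-\varphi W)=(1-\varphi)\nabla^2A+\varphi\nabla^2(A\circ\pi)+O(1/|\ln\xi|).
\]
The first two terms are entrywise non-positive, as $\pi$ has non-negative coefficients. Define
\[
A_1=A-\varphi W+\e Z(z,t),\qquad B_1=B+\e Z(z,t+1),\qquad\Delta_1=B_1-A_1 .
\]
Both $A_1$ and $B_1$ are non-negative. The partial derivatives of $Z(z,t+1)-Z(z,t)$ are at most $-\delta e^{-T-d}/2$. So, for small enough $\xi$, the functions $A_1,B_1$ are DR and $\Delta_1$ is non-increasing.

In the tube $A_1$ depends only on $(s,t)$. There, for small enough $\xi$, the bound $I_0\le\xi$ gives
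\begin{equation}\label{eq:tube}
\Delta_1\le\Delta(\pi z,t)+O(\xi)+\e\le\partial_tA_1+2\e .
\end{equation}
Also, $\Delta_1$ and the $z$-derivatives of $A_1$ and $B_1$ are at most $L+1$ at $t=0$. By monotonicity this holds for all $t$. Finally, $\val(A_1)\le\val(A)+\e$ and $B_1\ge B$.

\medskip\noindent\emph{Step 2: extending to all $t\ge0$.}
Let $T'$ be random with density $\e/\tau$ on $[T_0,T]$, and let $\omega(t)=\Pr[T'>t]$. Let $\bar t$ be the point of $[T_0,T]$ closest to $t$. For a smooth function $G$ on $[0,T]$ and $t\ge0$, define
\[
\ell_G(t)=\e\int_{T_0}^{\bar t}\frac{G(\tau)}{\tau^2}\,d\tau+\frac{\e G(\bar t)}{\bar t},\qquad
(\cE G)(t)=\EE\,G(\min\{t,T'\})+\int_0^t\ell_G(\tau)\,d\tau .
\]
The operator $\cE$ is linear and preserves non-negativity. The derivative $(\cE G)'=\omega G'+\ell_G$ is continuous. On $(T_0,T)$ we have $\ell_G'=\e G'/t=-\omega'G'$, and elsewhere $\ell_G'=\omega'=0$. Therefore $(\cE G)''=\omega G''$ away from $T_0$ and $T$. If $G\le L+1$, then $\ell_G\le b/2$, where $b=2\e(L+1)/T_0$. Note that $b(1+d/\delta)=\e$.

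Applying $\cE$ in the variable $t$, set
\[
B_2=\cE B_1+t\Big(4\e+\frac b\delta\sum_c(1-s_c)\Big),\qquad\Delta_2=\cE\Delta_1-bt,\qquad A_2=B_2-\Delta_2 .
\]
Both $A_2$ and $B_2$ are non-negative and concave in $t$. Their second derivatives in $z$ are non-positive, because $\cE$ commutes with $z$-derivatives. The mixed $(z,t)$-derivatives of $\cE A_1$ and $\cE B_1$ are at most $b/2$, and the added term contributes at most $-b$. So $A_2$ and $B_2$ are DR. Likewise $\Delta_2$ is non-increasing in $z$, and $\partial_t\Delta_2\le-b/2$. For $t\ge T$, the function $A_2$ is affine in $t$ with a slope $\ell(z)\ge0$.

In the tube $A_2$ depends only on $(s,t)$. Concavity and non-negativity give $\partial_tA_1(z,\tau)\le A_1(z,\tau)/\tau$. With~\eqref{eq:tube}, this shows that in the tube
\begin{align*}
\Delta_2&\le\EE\,\Delta_1(z,\min\{t,T'\})\le\EE\,(\partial_tA_1)(z,\min\{t,T'\})+2\e\\
&\le\omega\,\partial_tA_1+\ell_{A_1}+2\e\le\partial_tA_2-2\e .
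\end{align*}
For $t\le1$ we have $\cE A_1(z,t)=A_1(z,t)+\e tA_1(z,T_0)/T_0\le A_1(z,t)+\e A_1(z,1)$. Hence $\val(A_2)\le(1+\e)\val(A)+7\e$. Also $B_2=B_1$ at $t=0$.

Now replace $A_2$ and $B_2$ by their averages over forward shifts of $t$, using a sufficiently narrow smooth kernel. They become smooth and keep the structural properties above, and
\begin{equation}\label{eq:values}
\val(A_2)\le(1+\e)\val(A)+8\e,\qquad B_2(\one,0,0)\ge B(\one,0,0)-\e .
\end{equation}

\medskip\noindent\emph{Step 3: hiding the light part of the optimum.}
Let $\psi\ge0$ be a smooth convex function with $0\le\psi'\le1$ and $\psi(x)=x$ for $x\ge\e$. For a small $q_0>0$ and $q\in[0,1]$, write $\hat q=\min\{q,q_0\}$ and define
\[
\Gamma(z,q,t)=A_2+q\Delta_2+\int_0^{\hat q}\psi\big(\partial_tA_2(z,t+\tau)-\Delta_2(z,t)\big)\,d\tau+\e Z(z,t+q).
\]
Then $\Gamma\ge0$ and $\Gamma(\one,0,1,0)\ge B_2(\one,0,0)$. We claim that $\Gamma$ is DR, with one-sided derivatives at $q=q_0$.

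The function $(x,y)\mapsto y+\psi(x-y)$ is non-decreasing in both arguments and is at least $y$. Both $\partial_tA_2$ and $\Delta_2$ are non-increasing. So $\partial_q\Gamma$ is non-increasing in every variable, including across $q=q_0$. It remains to check the second derivatives in $(z,t)$ for fixed $q$.

Choose $T^*\ge T$ such that $\Delta_2\le-\e$ for $t\ge T^*$. For such $t$ the argument of $\psi$ is at least $\e$, so
\[
\Gamma=A_2+(q-\hat q)\Delta_2+\hat q\,\ell(z)+\e Z(z,t+q).
\]
This is DR in $(z,t)$: its first two terms form a convex combination of $A_2$ and $B_2$, and $\ell=\lim_{t\to\infty}A_2/t$ is DR. On the compact region $t\le T^*$, the second derivatives of the integral tend to zero uniformly with $q_0$. For small $q_0$ they are dominated by those of $\e Z$. This proves the claim.

The derivative $\partial_t^2A_2$ is bounded. So we may also assume $\partial_tA_2(z,t+\tau)\ge\partial_tA_2(z,t)-\e$ for $\tau\le q_0$. The argument of $\psi$ is then at least $\e$ in the tube. Consequently, for $z$ in the tube and $q\le q_0$,
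\begin{equation}\label{eq:hidden}
\Gamma(z,q,t)=A_2(z,t+q)+\e Z(z,t+q)=:\Gamma_0(s,t+q).
\end{equation}

\medskip\noindent\emph{Step 4: the instance.}
Take a sparse $\gamma$-approximation with constant $C$, which we may assume is an integer. Let $m$ be a large multiple of $1/\delta$. The ground set consists of parts $X_1,\dots,X_d$ of size $m$ and a part $X_0$ of size $m^{2C^2}$. The partition matroid allows $\rho_cm$ elements of $X_c$ and $m$ elements of $X_0$. Choose independent uniformly random subsets $O_c\subseteq X_c$ whose sizes are these capacities. Define $f(S)=\Gamma(u,v,q,t)$, where for $c\ge1$
\[
u_c=\frac{|S\cap O_c|}{|O_c|},\quad v_c=\frac{|S\cap X_c\setminus O_c|}{|X_c\setminus O_c|},\quad q=\frac{|S\cap O_0|}m,\quad t=\frac{|S\cap X_0\setminus O_0|}m .
\]
As $\Gamma$ is non-negative and DR, $f$ is non-negative and submodular. The independent set $\bigcup_{c\ge0}O_c$ has value at least $B_2(\one,0,0)$. The function $f_0(S)=\Gamma_0(s,t+q)$ is also non-negative and submodular. It does not depend on the sets $O_c$, since $s_c=|S\cap X_c|/m$ and $t+q=|S\cap X_0|/m$.

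Fix the algorithm's random bits and run it on $f_0$. It makes $\poly(m)$ queries. For large $m$, each query and the output have size at most $q_0|X_0|/2$. For each of these sets, Hoeffding's inequality for sampling without replacement shows that $z$ is in the tube and $q\le q_0$, except with probability $e^{-\Omega(m)}$. By~\eqref{eq:hidden} and a union bound, with probability $1-o(1)$ the run on $f$ is identical, and its output $S$ has
\[
f(S)=f_0(S)\le\val(A_2)+\e .
\]
On independent sets $f$ is bounded independently of $m$. Letting $m\to\infty$ gives $B_2(\one,0,0)/\gamma\le\val(A_2)+\e$. By~\eqref{eq:values}, inequality~\eqref{eq:good} holds with $\alpha=1/\gamma$. Since $T$ and $\xi$ do not depend on the algorithm, we may let $\gamma$ tend to $\gamma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Start with $h=1$. Given $h$, take $T$ and $\xi$ from Lemma~\ref{lem:hard} and a certificate from Lemma~\ref{lem:cert}. Choose $h'\le\min\{h,\e/(4(T+1))\}$ with $1/h'$ an integer, and continue with $h'$ in place of $h$. After $K/\e$ steps we have a $(1/\gamma^*)$-schedule whose size depends only on $\e$. Apply Theorem~\ref{thm:schedule}, Lemma~\ref{lem:pre} and (F2), and rescale $\e$.
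\end{proof}

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Start with $S=U=\emptyset$. When $e$ arrives, compute an estimate $\nu(e)$ with
\[
g(e\mid U_e)-\zeta/k\le\nu(e)\le g(e\mid U_e).
\]
If $S+e$ is independent, let $\nu_0=0$. Otherwise let $c\ne e$ minimize $\nu$ on the circuit of $S+e$, and let $\nu_0=\nu(c)$. Accept $e$ if $\nu(e)\ge(1+\beta)\nu_0+\zeta/k$. In that case add $e$ to $U$ and $S$, and remove $c$ from $S$ if it was defined.

By submodularity, $0\le\nu(S)\le\sum_{e\in S}g(e\mid U_e)\le g(S)$. Each acceptance raises $\nu(S)$ by at least $\beta\nu_0+\zeta/k$. This gives $|U|\le kG/\zeta$ and $\nu(U\setminus S)\le\nu(S)/\beta$. Accepted elements satisfy $0<g(e\mid U_e)\le2\nu(e)$, which proves (2). Part (3) follows from $g(U)=\sum_{e\in U}g(e\mid U_e)$.

For (1), fix $\theta>0$ and let $S_\theta=\{e\in S:\nu(e)\ge\theta\}$. The span of $S_\theta$ never shrinks, because an evicted element has the smallest weight on its circuit. An element with $\nu(e)>(1+\beta)\theta+\zeta/k$ lies in this span once it has been processed. Indeed, either it is accepted, or $\nu_0>\theta$ and the rest of its circuit lies in $S_\theta$. So, at the end of the pass, an independent set $Y$ has at most $|S_\theta|$ such elements. Integrating over $\theta$,
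\[
\sum_{e\in Y}\max\{\nu(e)-\zeta/k,0\}\le(1+\beta)\nu(S).
\]
Part (1) follows from $g(e\mid U-e)\le g(e\mid U_e)\le\nu(e)+\zeta/k$ and $|Y|\le k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Feldman, Karbasi and Kazemi~\cite{FKK} give a one-pass $(3+2\sqrt2)$-approximation for our problem that stores $O(k)$ elements. Its output has value at least $f(O)/12$ with probability at least $1/12$. In the first pass we run $O(\log(1/\e))$ copies of it, and also compute $n$ and $k$. We then divide $f$ by $12$ times the best value found. With probability $1-\e$ this gives $1/12\le f(O)\le1$.

In the second pass, run $\textsc{Swap}(g,1/\e,1)$ with $g(S)=(F(\e\one_S)-F(0))/\e$. This function is at most $1/\e$ on independent sets. Let $S_0\subseteq U$ be the result, and define $\bar f(S)=F((1-\e)\one_S+\e\one_U)$. This function is non-negative and submodular, and $\bar F(x)=F((1-\e)x+\e\one_U)$. By (F1), $\bar f(O)\ge f(O)-2\e$.

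Starting from $(1-\e)x+\e\one_{S_0}$, add $\e$ to the coordinates of $U\setminus S_0$ in order of arrival. When $e$ is reached, the current point is at least $\e\one_{U_e}$, so the gain is at most $\e\,g(e\mid U_e)$. By Lemma~\ref{lem:swap}(2) the total gain is at most $2\e^2g(S_0)\le2\e$. This proves (1).

Finally, $\partial_e\bar F(0)=(1-\e)g(e\mid U-e)$. Lemma~\ref{lem:swap}(1) gives $w(Y)\le(1+1/\e)/\e+3\le K$ for every independent set $Y$.
\end{proof}

\paragraph{Estimates.} Every singleton is independent, so after rescaling the original function satisfies $f(S)\le1+|S|$. Each estimated quantity is built from averages of $f$ over random sets of elements that the algorithm holds, possibly divided by a weight $w(e)\ge1/k$. The weights are such averages too, and are re-estimated when needed. For fixed $\e$, the required accuracies are inverse polynomial in $k$, and there are polynomially many estimates. By Hoeffding's inequality, polynomially many fresh samples make them all accurate with probability $1-\e$. If an inaccurate estimate would make the algorithm exceed its resource bounds or leave $[0,1]^X$, it stops and returns $\emptyset$. Since $f\ge0$, these failures cost only $O(\e)f(O)$ in expectation.

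\end{document}
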